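\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\whp}{w.e.h.p.}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathcal G(n,\alpha,C)}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{d_h}

\title{Hyperbolic Random Graphs:\\ A Short Proof of the Degeneracy Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolic random graphs are a standard model of scale-free networks with
clustering. Their vertices of high degree form a large clique, the core.
Baguley, Maus, Ruff and Skretas [STACS 2025] proved that the degeneracy exceeds
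the size of the core by a constant factor, and that this factor is at most
$(4/3)^\alpha$, where $2\alpha+1$ is the power-law exponent.

We give a short, self-contained proof of their theorem. We turn the vertices
into vectors in the Euclidean plane so that an edge essentially means a
determinant of absolute value at most one. The core becomes a disk of area
$\pi$, and the neighbours of a vertex that are closer to the centre fit into a
rectangle of area $4$. This gives the better factor $(4/\pi)^\alpha$ with no
case analysis. Their lower bound follows from one elementary integral.

The same picture shows that the clique number is asymptotically equal to the
size of the core, while the chromatic number is larger by a constant factor.
\end{abstract}

\section{Introduction}

Power-law degrees and strong clustering are common features of large networks.
The \emph{hyperbolic random graph} (HRG) of Krioukov et al.~\cite{KPKVB}
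produces both from a geometric rule~\cite{GPP}: place $n$ random points in a
hyperbolic disk of radius $R\approx 2\log n$, and join those at distance at most
$R$. A parameter $\alpha\in(1/2,1)$ governs how the points are spread. The
vertices within distance $R/2$ of the centre are pairwise adjacent. They form
the \emph{core}, whose size we denote by $\sigma(G)$.

This paper concerns the \emph{degeneracy} $\kappa(G)$, the least $k$ for which
the graph can be dismantled by repeatedly deleting a vertex of degree at most
$k$. A greedy algorithm colours any graph with $\kappa(G)+1$ colours, and an HRG
needs at least $\sigma(G)$. Hence the ratio $\kappa(G)/\sigma(G)$ controls the
quality of greedy colouring. Baguley, Maus, Ruff and
Skretas~\cite[Section~3]{BMRS} showed that, \whp,\footnote{We write \whp\
(\emph{with extremely high probability}) if, for each constant $c$, the failure
probability is at most $n^{-c}$ for all large $n$.}
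\begin{equation}\label{eq:BMRS}
 \ell_\alpha-o(1)\le\frac{\kappa(G)}{\sigma(G)}\le\Big(\frac43\Big)^{\alpha}+o(1),
 \qquad\text{where}\quad
 \ell_\alpha=\frac4\pi
 \left(\frac{2(1-\alpha)}{\frac\pi2-\alpha(\pi-2)}\right)^{\frac{1-\alpha}{2\alpha-1}}.
\end{equation}
Later work on distributed colouring~\cite{MR,LLP} builds on these bounds, and we
know of no other proof of them. Our main contribution is a simpler proof, which
also identifies the limit of the ratio and improves the upper bound.

\begin{theorem*}[Simplified version of Theorem~\ref{thm:degeneracy}]
For a threshold HRG $G$, \whp\ $\kappa(G)=(c_\alpha+o(1))\sigma(G)$ for a
constant $c_\alpha$ with $1<\ell_\alpha\le c_\alpha\le(4/\pi)^\alpha$.
\end{theorem*}

Since $4/\pi<4/3$, this contains \eqref{eq:BMRS}. Since $\ell_\alpha\to4/\pi$ as
$\alpha\to1$, the base $4/\pi$ cannot be lowered.

The method also applies to the clique number $\omega(G)$, whose order
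$n^{1-\alpha}$ was found by Bl\"asius, Friedrich and Krohmer~\cite{BFK}. In
\cite{BMRS} it is shown that $\sigma(G)<\omega(G)\le((4/3)^{\alpha/2}+o(1))\sigma(G)$
and, by a separate argument, that $\kappa(G)$ exceeds $\omega(G)$ by a constant
factor. The asymptotics of $\omega(G)/\sigma(G)$ are left open there, as is the
position of the chromatic number $\chi(G)$. We recover these results in a
stronger form.

\begin{theorem*}[Simplified version of Theorem~\ref{thm:clique} and
Propositions~\ref{prop:larger} and~\ref{prop:chromatic}]
There is a constant $\delta=\delta(\alpha)>0$ such that a threshold HRG $G$
satisfies, \whp, $\sigma(G)<\omega(G)\le(1+o(1))\sigma(G)$ and
$\chi(G)\ge(1+\delta)\sigma(G)$.
\end{theorem*}

In particular, the conjecture $\chi(G)=(1+o(1))\omega(G)$ of Lakis, Lengler and
Pittet~\cite{LLP} is false.\footnote{They use a Poisson number of vertices.
Conditioning on that number gives our model, \whp\ with the parameter $C$ below
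shifted by $o(1)$.}

\medskip
\noindent\textbf{Outline.} Table~\ref{tab:results} compares the old and new
bounds, and Section~\ref{sec:discussion} explains the ideas. The whole proof of
the degeneracy theorem is in Sections~\ref{sec:prelim} and~\ref{sec:degeneracy}.
Its only external tool is the Chernoff bound. Section~\ref{sec:clique} treats
cliques and the chromatic number, and is not needed for that proof.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & Baguley et al.~\cite{BMRS} & This paper\\ \hline
$\kappa(G)/\sigma(G)$ & $[\ell_\alpha,\,(4/3)^\alpha]$
  & $c_\alpha\in[\ell_\alpha,\,(4/\pi)^\alpha]$\\
$\omega(G)/\sigma(G)$ & $[1,\,(4/3)^{\alpha/2}]$ & $1$\\
$\chi(G)/\sigma(G)$ & $[1,\,(4/3)^{\alpha}]$
  & $[\cosh(\frac\alpha2\log\frac43),\,c_\alpha]$
\end{tabular}
\caption{Ratios to the core size, \whp\ and up to $o(1)$.}
\label{tab:results}
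\end{table}

\subsection{Discussion of the Results and Techniques}\label{sec:discussion}

\noindent\textbf{Upper bound on the degeneracy (Theorem~\ref{thm:degeneracy}).}
As in \cite{BMRS}, we delete vertices from the outside in. The task is then to
bound the measure of an \emph{inner-ball}, the region occupied by those
neighbours of a vertex that are closer to the centre. This is where the work
lies in \cite{BMRS}. There the connection angle is estimated on four ranges,
the estimates are integrated piecewise, and the result is optimised over the
radius separately for $\alpha<9/10$ and $\alpha\ge9/10$.

We replace that calculation by a change of coordinates. After we halve the
angles and exponentiate the radii, the inner-ball of a vector of length $s$
lies in a $2s\times2/s$ rectangle. This rectangle has area $4$ for every $s$, so
there is nothing to optimise. The vertices have a radially decreasing density,
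so a set of area $4$ has no more measure than the central disk of that area.
That disk has $(4/\pi)^\alpha$ times the measure of the core.

Passing from radii to exponential weights is standard~\cite{BKL}. The
determinant formula is modelled on Penner's lambda lengths between
horocycles~\cite{Penner}, which are determinants of vectors in the plane;
see~\cite{Mathews}.

\smallskip
\noindent\textbf{Lower bound on the degeneracy (Theorem~\ref{thm:degeneracy}).}
The idea of using the minimum degree inside a central ball also comes from
\cite{BMRS}. In our coordinates the same set, a disk cut by a strip, serves for
both bounds. We therefore do not need to track a vertex of largest inner-degree
or to find a vertex near the optimal radius. The constant $\ell_\alpha$ comes
from $\sin\psi\le\min\{\psi,1\}$, the counterpart of the lower estimate for the
connection angle in \cite{BMRS}.

\smallskip
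\noindent\textbf{Clique number and the core (Theorem~\ref{thm:clique}).}
Baguley et al.\ suggest bounding cliques through the largest region of diameter
$R$. For us this region becomes a planar set in which all determinants are at
most one in absolute value. A classical averaging argument of Sas~\cite{Sas}
shows that such a set has area at most $\pi$, the area of the core.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Threshold hyperbolic random graphs.}
Fix $\alpha\in(1/2,1)$ and let $R=2\log n+C$, where $C$ is bounded. Throughout,
$n$ is sufficiently large. A graph $G\sim\G$ has $n$ independent vertices. Each
vertex $v$ has a radius $r(v)$ with density
$\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$, and an independent
uniform angle $\varphi(v)$. Distinct vertices are adjacent if and only if
$\dist(u,v)\le R$, where
\begin{equation}\label{eq:distance}
 \cosh\dist(u,v)=\cosh r(u)\cosh r(v)-\sinh r(u)\sinh r(v)\cos(\varphi(u)-\varphi(v)).
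\end{equation}
We draw the angles from $[0,4\pi)$. Only their values modulo $2\pi$ matter, so
this does not change the distribution of $G$.

\smallskip
\noindent\textbf{Degeneracy and core.}
The degeneracy $\kappa(G)$ is the least $k$ such that, in some ordering, every
vertex has at most $k$ later neighbours. It is at least the minimum degree of
any non-empty subgraph, as one sees from the first vertex of that subgraph. The
core consists of the vertices with $r(v)\le R/2$. It is a clique by the triangle
inequality, so $\sigma(G)\le\omega(G)\le\chi(G)\le\kappa(G)+1$.

\smallskip
\noindent\textbf{Concentration.}
For a binomial random variable $X$ and $x>0$, the Chernoff
bound~\cite[Theorem~2.1]{JLR} gives
\begin{equation}\label{eq:chernoff}
 \mathbb P(|X-\mathbb EX|\ge x)\le2\exp\Big(-\frac{x^2}{2(\mathbb EX+x/3)}\Big).
\end{equation}

\smallskip
\noindent\textbf{Vertices as vectors.}
Put $\lambda=\sqrt{2\cosh R}\in\Theta(n)$ and $\eps=n^{-1/2}$. We represent the
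vertex $v$ by
\[
 z_v=\sqrt{e^{r(v)}/\lambda}\,\Big(\cos\frac{\varphi(v)}2,\ \sin\frac{\varphi(v)}2\Big)\in\R^2,
\]
and say that $v$ lies in a set $A\subseteq\R^2$ if $z_v\in A$. Let $D_s$ be the
closed Euclidean disk of radius $s$ about the origin.

\begin{lemma}[Edges]\label{lem:edges}
Let $u,v$ be distinct vertices and let $s>0$ be a constant.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are adjacent, then $|\det(z_u,z_v)|\le1$.
\item[(b)] If $z_u,z_v\in D_s$ and $|\det(z_u,z_v)|\le1-\eps$, then $u$ and $v$
are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r(u)$, $r'=r(v)$ and $\psi=(\varphi(u)-\varphi(v))/2$. By
\eqref{eq:distance} and the definition of the vectors,
\begin{align*}
 \cosh\dist(u,v)&=\cosh(r+r')\sin^2\psi+\cosh(r-r')\cos^2\psi,\\
 \det(z_u,z_v)^2\cosh R&=\tfrac12e^{r+r'}\sin^2\psi.
\end{align*}
The first line minus the second is
$\frac12e^{-r-r'}\sin^2\psi+\cosh(r-r')\cos^2\psi$. This is non-negative, which
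gives (a). It is also at most $e^{\max\{r,r'\}}$, which in (b) is at most
$s^2\lambda\le\eps\cosh R$. So in (b) we get
$\cosh\dist(u,v)\le((1-\eps)^2+\eps)\cosh R\le\cosh R$.
\end{proof}

Let $\nu$ be the measure on $\R^2$ with density $\frac\alpha\pi|z|^{2\alpha-2}$.
It is rotation invariant, with $\nu(D_s)=s^{2\alpha}$ and
$\nu(tA)=t^{2\alpha}\nu(A)$ for $t>0$. If $D$ is the central disk with the same
area as $A$, then the density is no larger on $A\setminus D$ than on
$D\setminus A$, and these two sets have equal area. Hence
\begin{equation}\label{eq:bathtub}
 \nu(A)\le\nu(D)=(\area(A)/\pi)^\alpha .
\end{equation}
The next lemma says that the vertices are spread according to $N\nu$, where
\[
 N=\frac{n\lambda^\alpha}{2(\cosh(\alpha R)-1)}\in\Theta(n^{1-\alpha}).
\]

\begin{lemma}[Counting]\label{lem:count}
Condition on the position of a vertex $u$. Let $A\subseteq\R^2$ be a Borel set
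with $\nu(A)\le2$, which may depend on that position, and let $X$ be the number
of other vertices in $A$. With probability at least $1-2e^{-N^{1/3}/5}$ we have
$X\le N\nu(A)+N^{2/3}$ and, if $A\subseteq D_s$ for a constant $s$, also
$X\ge N\nu(A)-2N^{2/3}$.
\end{lemma}

\begin{proof}
We compare two rotation invariant measures, $N\nu$ and $n$ times the law of
$z_v$. In the coordinate $r=\log(\lambda|z|^2)$ their radial densities are
\[
 N\lambda^{-\alpha}\alpha e^{\alpha r}\ \text{ on }\R
 \qquad\text{and}\qquad
 N\lambda^{-\alpha}\alpha(e^{\alpha r}-e^{-\alpha r})\ \text{ on }[0,R].
\]
The first dominates the second. On $\{r\le R\}$, which contains $D_s$, they
differ by $N\lambda^{-\alpha}\alpha e^{-\alpha|r|}$, and the total mass of this
difference is at most $2N\lambda^{-\alpha}\in O(n^{1-2\alpha})$. Now $X$ is
binomial with mean $(n-1)\mathbb P(z_v\in A)$. This mean is therefore at most
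$N\nu(A)$, and it is at least $N\nu(A)-2$ if $A\subseteq D_s$. Apply
\eqref{eq:chernoff} with $x=N^{2/3}$.
\end{proof}

The core is the set of vertices in the central disk of radius
$(1+e^{-2R})^{-1/4}=1-o(1)$. Thus Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:core}
 \sigma(G)=(1+o(1))N\qquad\text{\whp}
\end{equation}

\section{Degeneracy of Hyperbolic Random Graphs}\label{sec:degeneracy}

Define
\[
 I_s=\{(x,y)\in D_s:|y|\le1/s\}
 \qquad\text{and}\qquad
 c_\alpha=\sup_{s>0}\nu(I_s).
\]
By \emph{aligning} a set with a vertex $u$ we mean rotating it about the origin
so that the positive $x$-axis passes through $z_u$. Note that $|\det(z_u,w)|$ is
$|z_u|$ times the distance from $w$ to the line $\R z_u$. So $I_{|z_u|}$, aligned
with $u$, is the set
\[
 I(u)=\{w:|w|\le|z_u|\text{ and }|\det(z_u,w)|\le1\}.
\]
By Lemma~\ref{lem:edges}(a), it contains every neighbour of $u$ of radius at
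most $r(u)$.

\begin{lemma}[Measure of the inner-ball]\label{lem:volume}
We have $1<\ell_\alpha\le c_\alpha\le(4/\pi)^\alpha$, and $c_\alpha=\nu(I_s)$ for
some $s\ge1$.
\end{lemma}

\begin{proof}
The set $I_s$ lies in the rectangle $[-s,s]\times[-1/s,1/s]$ of area $4$. So
$c_\alpha\le(4/\pi)^\alpha$ by \eqref{eq:bathtub}.

For the lower bound let $t=s^2\ge1$. The ray at angle $\psi\in(0,\pi/2]$ leaves
$I_s$ at distance $\min\{s,1/(s\sin\psi)\}$. Using $\sin\psi\le\min\{\psi,1\}$
and writing $b=\frac\pi2-\alpha(\pi-2)$, we obtain
\begin{align*}
 \nu(I_s)&=\frac2\pi\int_0^{\pi/2}\min\Big\{t,\frac1{t\sin^2\psi}\Big\}^{\alpha}\dd\psi\\
 &\ge\frac2\pi\Big(t^{\alpha-1}+\int_{1/t}^1(t\psi^2)^{-\alpha}\dd\psi
   +\Big(\frac\pi2-1\Big)t^{-\alpha}\Big)
 =\frac2\pi\cdot\frac{2\alpha t^{\alpha-1}-b\,t^{-\alpha}}{2\alpha-1}=:g(t).
\end{align*}
Here $g(1)=1$, and $g'(t)$ has the sign of $b-2(1-\alpha)t^{2\alpha-1}$, which
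at $t=1$ equals $(2\alpha-1)(2-\frac\pi2)>0$. So $g$ increases strictly up to
the point $t_0>1$ with $t_0^{2\alpha-1}=b/(2(1-\alpha))$. There
$g(t_0)=\frac4\pi t_0^{\alpha-1}=\ell_\alpha$.

Finally, $\nu(I_s)$ is continuous in $s$ and equals $s^{2\alpha}$ for $s\le1$.
It tends to $0$ as $s\to\infty$, being at most
$\frac\alpha\pi\cdot\frac2s\int_{-s}^s|x|^{2\alpha-2}\dd x\in O(s^{2\alpha-2})$.
So the supremum is attained at some $s\ge1$.
\end{proof}

\begin{theorem}[Degeneracy]\label{thm:degeneracy}
Let $G\sim\G$. Then \whp\ $\kappa(G)=(c_\alpha+o(1))\sigma(G)$. In particular,
\whp
\[
 \frac{4-o(1)}\pi
 \left(\frac{2(1-\alpha)}{\frac\pi2-\alpha(\pi-2)}\right)^{\frac{1-\alpha}{2\alpha-1}}\sigma(G)
 \le\kappa(G)\le\big((4/\pi)^\alpha+o(1)\big)\sigma(G).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:core} and Lemma~\ref{lem:volume}, it suffices to show that
$\kappa(G)=(c_\alpha+o(1))N$ \whp

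\emph{Upper bound.} Order the vertices by decreasing radius. The later
neighbours of $u$ lie in $I(u)$, and $\nu(I(u))\le c_\alpha<2$. By
Lemma~\ref{lem:count} and a union bound over $u$, \whp\ no vertex has more than
$c_\alpha N+N^{2/3}$ later neighbours.

\emph{Lower bound.} Fix $s\ge1$ with $\nu(I_s)=c_\alpha$, and let $H$ be the
subgraph induced by the vertices in $D_s$. It contains the core, so \whp\ it is
non-empty. For each vertex $u$, let $A_u\subseteq D_s$ be the set $(1-\eps)I_s$
aligned with $u$. Then $\nu(A_u)=(1-\eps)^{2\alpha}c_\alpha$. By
Lemma~\ref{lem:count} and a union bound, \whp\ every $A_u$ contains at least
$(c_\alpha-o(1))N$ vertices $v\ne u$. If $u$ is in $H$, each such $v$ satisfies
$|\det(z_u,z_v)|\le s\cdot(1-\eps)/s=1-\eps$, and so is a neighbour of $u$ in $H$
by Lemma~\ref{lem:edges}(b). Hence $H$ has minimum degree at least
$(c_\alpha-o(1))N$.
\end{proof}

The smallest-last algorithm of Matula and Beck~\cite{MB} colours a graph $(V,E)$
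with at most $\kappa+1$ colours in time $O(|V|+|E|)$. Since
$\chi(G)\ge\sigma(G)$, we get the following.

\begin{corollary}[Colouring]\label{cor:colouring}
Let $G\sim\G$. The smallest-last algorithm runs in time linear in the size of
$G$, and \whp\ it uses at most $((4/\pi)^\alpha+o(1))\chi(G)$ colours.
\end{corollary}

\section{Clique Number of Hyperbolic Random Graphs}\label{sec:clique}

We first bound $\omega(G)$ from above, which also separates it from the
degeneracy. We then show that the core is not a maximum clique, and finish with
the chromatic number.

\subsection{Upper Bound and the Gap to the Degeneracy}

The following fact is classical. It follows from the planar
Blaschke--Santal\'o inequality, and the proof below is the averaging argument of
Sas~\cite{Sas}.

\begin{lemma}\label{lem:sas}
If $A\subseteq\R^2$ is compact and non-empty, and $|\det(p,q)|\le\tau$ for all
$p,q\in A$, then $\area(A)\le\pi\tau$.
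\end{lemma}

\begin{proof}
By bilinearity we may replace $A$ by the convex hull of $A\cup(-A)$. Let
$[-a,a]$ be its projection to the $x$-axis, and let $h(x)=\max\{y:(x,y)\in A\}$.
The lower boundary of $A$ is $-h(-x)$, so $\area(A)=2\int_{-a}^ah(x)\dd x$. For
$\theta\in[0,\pi/2]$, the upper boundary points over $a\cos\theta$ and
$-a\sin\theta$ have determinant
\[
 a\cos\theta\cdot h(-a\sin\theta)+a\sin\theta\cdot h(a\cos\theta)\le\tau .
\]
Integrating over $\theta$ gives
$\int_{-a}^0h(x)\dd x+\int_0^ah(x)\dd x\le\pi\tau/2$.
\end{proof}

\begin{theorem}[Clique number]\label{thm:clique}
Let $G\sim\G$. Then \whp\ $\omega(G)=(1+o(1))\sigma(G)$. Consequently, \whp\
$\kappa(G)/\omega(G)=c_\alpha+o(1)$, where $c_\alpha>1$.
\end{theorem}

\begin{proof}
Let $m=\lceil\log n\rceil$. For a vertex $u$ with $|z_u|=s$, let
$Q(u)\supseteq I(u)$ be the rectangle $[-s,s]\times[-1/s,1/s]$ aligned with $u$.
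Cut it into an $m\times m$ grid of congruent closed cells. Call a union of cells
\emph{small} if its area is at most $\pi(1+8/m)$. Given the position of $u$,
there are at most $2^{m^2}$ small sets, and each has measure $\nu$ at most
$1+8/m$ by \eqref{eq:bathtub}. By Lemma~\ref{lem:count}, with failure
probability at most $2n\,2^{m^2}e^{-N^{1/3}/5}$, every small set of every vertex
$u$ contains at most $(1+8/m)N+N^{2/3}$ vertices other than $u$.

Now let $K$ be a clique and let $u$ be a vertex of largest radius in $K$. Then
$K$ lies in $Q(u)$. Let $A$ be the union of the cells that contain a vertex of
$K$. We claim that $A$ is small. Apply a linear map of determinant $1$ that
takes $Q(u)$ to $[-1,1]^2$. It preserves areas and determinants, and it turns
the cells into squares of side $2/m$. Moving two points within their cells
changes each of their four coordinates by at most $2/m$, and so changes their
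determinant by at most $8/m$. By Lemma~\ref{lem:edges}(a), we get
$|\det(p,q)|\le1+8/m$ for all $p,q\in A$, and Lemma~\ref{lem:sas} proves the
claim.

Thus \whp\ $\omega(G)\le(1+o(1))N$. The statement follows from
$\sigma(G)\le\omega(G)$, \eqref{eq:core} and Theorem~\ref{thm:degeneracy}.
\end{proof}

\subsection{Cliques beyond the Core}

For completeness we reprove the result of \cite{BMRS} that the core can be
extended. We use their idea of a thin band around the core.

\begin{proposition}\label{prop:larger}
Let $G\sim\G$. Then \whp\ there are $\Omega(\log^2n)$ vertices outside the core
that are adjacent to the whole core. In particular, $\omega(G)>\sigma(G)$.
\end{proposition}

\begin{proof}
Put $\xi=(\log^2n)/N$, and note that $\eps\in o(\xi)$. Let $V^-$ and $V^+$ be the
sets of vertices with radius in $(R/2-\xi,R/2]$ and in $(R/2,R/2+\xi]$. Their
sizes are binomial with mean $\Theta(\log^2n)$, so by \eqref{eq:chernoff} they
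are $\Theta(\log^2n)$ \whp\ Condition on radii for which this holds, and on the
angles of the core vertices.

A vertex $u\in V^+$ is adjacent to all core vertices outside $V^-$, by the
triangle inequality. For $v\in V^-$ we have
$\det(z_u,z_v)^2\le e^\xi\sin^2\psi$, where $\psi$ is the angle between $z_u$
and $z_v$. By Lemma~\ref{lem:edges}(b), the edge $uv$ can be missing only if
$\cos^2\psi\in O(\xi)$, which has probability $O(\sqrt\xi)$. So the vertices of
$V^+$ are, independently, adjacent to the whole core with probability
$1-O(\sqrt\xi\log^2n)=1-o(1)$. Apply \eqref{eq:chernoff} once more.
\end{proof}

\subsection{The Gap between Clique Number and Chromatic Number}

\begin{proposition}\label{prop:chromatic}
Let $G\sim\G$. Then \whp\
$\chi(G)\ge\big(\cosh(\frac\alpha2\log\frac43)-o(1)\big)\sigma(G)$.
\end{proposition}

\begin{proof}
Let $s^2=2(1-\eps)/\sqrt3$. Let $W$ be the set of vertices in $D_s$, and let
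$U\subseteq W$ be the set of those in $D_{(1-\eps)/s}$. We apply
Lemma~\ref{lem:edges}(b) in $D_2$. Each vertex of $U$ is adjacent to all other
vertices of $W$. Among any three lines through the origin, two meet at an angle
of at most $\pi/3$. So among any three vertices of $W$, two have a determinant
of absolute value at most $s^2\sqrt3/2=1-\eps$, and these two are adjacent.

In a proper colouring of $W$, therefore, each vertex of $U$ has its own colour
and no colour appears three times. Hence $\chi(G)\ge(|W|+|U|)/2$. By
Lemma~\ref{lem:count}, \whp\ $|W|=((4/3)^{\alpha/2}+o(1))N$ and
$|U|=((3/4)^{\alpha/2}+o(1))N$. Now use \eqref{eq:core}.
\end{proof}

\section{Conclusion}

Reading edges as bounded determinants reduces the degeneracy and the clique
number of an HRG to comparisons of areas in the Euclidean plane. This gives a
short proof of the bounds of \cite{BMRS}, with $4/\pi$ in place of $4/3$. Two
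questions about colouring remain.
\begin{itemize}
\item Does $\chi(G)/\sigma(G)$ converge, and is it bounded away from $c_\alpha$?
\item Can a polynomial-time algorithm colour an HRG with $(1+o(1))\chi(G)$
colours?
\end{itemize}

\end{document}
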